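\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\md}{\mu_{\mathrm{diff}}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dbtw}{d_{\mathrm{btw}}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tv}{\widetilde v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Optimal Scaling Conditions for Exact Cluster Recovery via\\ Classical Multidimensional Scaling with No Eigengap}
\author{Claude}
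\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical multidimensional scaling (CMDS) is a common first step in clustering. We determine, up to absolute constants, the signal-to-noise ratio (SNR) that guarantees perfectly separated clusters in the CMDS embedding when nothing is assumed about the arrangement of the centers. For $N$ samples in $\R^d$ with a common covariance matrix, $k$ clusters of size at least $\nmin$, and embedding dimension $r\ge k-1$, the condition is
\[
\snr\gtrsim (1+d/N)(r+\log N)+(N+\sqrt{Nd})/\nmin ,
\]
and no term can be removed. The noise may be non-Gaussian with dependent coordinates and any covariance, and no relation between $N$, $d$ and $k$ is required. For a bounded number of balanced clusters with well-conditioned centers, the requirement falls to the information-theoretic order $\log N+(d\log N/N)^{1/2}$. Shrinking the eigenvalues attains this order for arbitrary centers. We also treat covariance matrices that vary between clusters. The results rest on a row-wise bound for the embedding that needs no eigengap and has no superfluous logarithm.
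\end{abstract}

\section{Motivation and Background}

When only pairwise distances between samples are available, a standard way to find clusters is to compute a few coordinates by CMDS and then apply a distance-based algorithm. Whether this labels every sample correctly depends on the worst row of the embedding, so bounds in the spectral or Frobenius norm are not enough.

\citet{LXS} studied this procedure for mixtures of sub-Gaussian distributions. They assumed a bounded number of balanced clusters whose centers have a bounded condition number $\rho$. Their main theorem (Theorem 3) says that the clusters are perfectly separated in the embedding when $\snr\gtrsim\sqrt d\log N+d/N$. If moreover $\rho\approx1$ and the noise has a common covariance and convex concentration, they showed that $\snr\gtrsim N+\sqrt d$ suffices. Later work on spectral clustering gives better rates. The results we know of, however, need spherical Gaussian noise \citep{LZZ,ZZ}, or need the retained eigenvalues to stand clear of the noise \citep{AFW,ZZ}. The second requirement fails for the natural choice $r=k-1$ as soon as three centers are nearly collinear. \citet[Section 3]{LZZ} note that their gap-free analysis does not reach sub-Gaussian noise, unknown covariance matrices, or the regime $\snr\lesssim d/N$.

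This paper gives an analysis of CMDS that covers all three situations. We bound the diameter of every embedded cluster without any assumption on the centers. This yields scaling conditions for exact recovery, and we show by examples that each term in them is needed. We then show that, for a common covariance, conditioning of the centers or shrinkage of the eigenvalues reduces the dependence on the dimension from $d$ to $\sqrt d$. Under the hypotheses of \citet{LXS}, their two conditions become $\snr\gtrsim\log N+d/N$ and $\snr\gtrsim\log N+(d\log N/N)^{1/2}$. Both are optimal, and the second no longer needs $\rho\approx 1$.

\subsection{Review of Classical Multidimensional Scaling}

Let $X\in\R^{N\times d}$ have rows $x_1^\T,\dots,x_N^\T$ with mean $\bar x$, let $D^{(2)}$ be the matrix of squared distances, and put $J=I-11^\T/N$. CMDS diagonalizes $B=-\frac12JD^{(2)}J=JXX^\T J$. If $\tl_1\ge\tl_2\ge\cdots$ are the eigenvalues and $\tv_l$ the unit eigenvectors, the rank $r$ embedding is the matrix $Y$ with columns $\tl_l^{1/2}\tv_l$, $l\le r$. We write $Y_i$ for its $i$th row. The scatter matrix $S=X^\T JX$ has the same nonzero eigenvalues as $B$, and its unit eigenvectors $u_l$ satisfy $Y_{il}=\ip{x_i-\bar x}{u_l}$.

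\subsection{Notation}

The symbol $\|\cdot\|$ is the Euclidean or spectral norm, and $\preceq$ is the positive semidefinite order. Eigenvalues $\lambda_l(\cdot)$ are listed in decreasing order and are zero beyond the size of the matrix. The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. In a hypothesis, $a\gtrsim b$ means $a\ge Cb$ for a sufficiently large $C$. A random vector is $\sigma$-sub-Gaussian if its inner product with each unit vector has $\psi_2$ norm at most $\sigma$.

\section{Model Formulation}

\subsection{A Probabilistic Model}

We use the model of \citet{LXS}:
\[
x_i=\mu_{\ell_i}+\epsilon_i\quad(1\le i\le N),\qquad\text{that is,}\qquad X=M+H .
\]
The labels $\ell_i\in\{1,\dots,k\}$ are fixed, with $2\le k<N$. The errors $\epsilon_i$ are independent with mean zero and covariance $\Sigma_i$. Distances are translation invariant, so we take $1^\T M=0$. Let $\lambda_l=\lambda_l(MM^\T)$ and $s=\rank M\le k-1$. Cluster $a$ has $n_a$ samples, and $\nmin=\min_an_a\ge1$. With $\sigma$ the noise level specified in each result, put
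\[
\md=\min_{a\ne a'}\|\mu_a-\mu_{a'}\|,\qquad \snr=\frac{\md^2}{\sigma^2},\qquad \gamma=\frac dN,\qquad \zeta=\frac N{\nmin},\qquad\rho=\frac{\lambda_1}{\lambda_r}.
\]
A \emph{class} is a maximal set of samples with the same covariance matrix, and $n_*$ is the size of the smallest class. A common covariance means $n_*=N$.

\subsection{Exact Cluster Recovery}

For an embedding $Z$, let $\din(Z)$ be the largest distance between two rows with the same label. Let $\dbtw(Z)$ be the smallest distance between two rows with different labels. As in \citet{Vu} and \citet{LXS}, $Z$ is a \emph{perfect geometric representation} if $\dbtw(Z)>2\din(Z)$. In that case single, complete and average linkage, stopped at $k$ clusters, all return the true partition.

\section{Main Results}

We first bound the diameters of the embedded clusters (Theorem \ref{thm:diam}). From this we derive conditions for exact recovery (Theorem \ref{thm:main}) and show that they are sharp (Theorem \ref{thm:lower}). Theorems \ref{thm:rho} and \ref{thm:shrink} give better rates for well-conditioned centers and for shrunken eigenvalues. Theorem \ref{thm:subg} treats general sub-Gaussian noise. Two conditions are used.

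\begin{condition}\label{c:noise}
Samples in the same cluster have the same covariance matrix, $\Sigma_i\preceq\sigma^2I$, and for every symmetric matrix $T$ and every $t>0$,
\[
\Pr\Big\{|\epsilon_i^\T T\epsilon_i-\tr(\Sigma_iT)|>\sigma\sqrt{t\tr(\Sigma_iT^2)}+\sigma^2t\|T\|\Big\}\le2e^{-t}.
\]
\end{condition}

\begin{condition}\label{c:rank}
The embedding dimension satisfies $\lambda_{r+1}\le\nmin\md^2/12$.
\end{condition}

The inequalities in Condition \ref{c:noise} hold for vectors with the convex concentration property, including all Gaussian vectors. They also hold for linear images of vectors with independent standardized sub-Gaussian coordinates (Lemma \ref{l:ccp}). In particular, Condition \ref{c:noise} follows from Condition 3 of \citet{LXS}. Condition \ref{c:rank} only excludes values of $r$ that are too small. It holds automatically when $r\ge s$, and hence when $r\ge k-1$.

\begin{theorem}\label{thm:diam}
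Assume Condition \ref{c:noise}. For any centers and any $r\ge1$, with probability at least $1-N^{-1}$,
\[
\din(Y)^2\lesssim\sigma^2\Big(1+\frac d{n_*}\Big)(r+s+\log N).
\]
\end{theorem}

The bound applies even when some of the retained eigenvectors are pure noise, or have eigenvalues arbitrarily close to the discarded ones. It leads to our main theorem. All proofs are in the Appendix.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c:noise} and \ref{c:rank}. With probability at least $1-N^{-1}$, the embedding $Y$ is a perfect geometric representation provided that
\begin{equation}\label{e:het}
\snr\gtrsim(1+d/n_*)(r+s+\log N)+\zeta(1+\gamma).
\end{equation}
If the covariance is common, it suffices that
\begin{equation}\label{e:hom}
\snr\gtrsim(1+\gamma)(r+s+\log N)+\zeta(1+\sqrt\gamma).
\end{equation}
\end{theorem}

For balanced clusters ($\zeta\lesssim k$) and $r=k-1$, inequality \eqref{e:hom} reads $\snr\gtrsim(1+\gamma)(k+\log N)$. Parts (i) and (iii) of the next theorem match the two terms of \eqref{e:hom}. Parts (ii) and (iv) match those of \eqref{e:het}, the former with $\log n_*$ in place of $\log N$. Every example has $s=1$ and satisfies both conditions, with a constant multiple of $\sigma$ in Condition \ref{c:noise}.

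\begin{theorem}\label{thm:lower}
In each of the following models the centers are collinear, and all parameters may vary with $N$. For a small enough $c$ and a large enough $C$, the probability that $Y$ is a perfect geometric representation tends to zero as $N\to\infty$.
\begin{itemize}
\item[(i)] All errors are $\mathcal N(0,\sigma^2I)$. Two clusters, each of size at least $N/4$, have centers at distance $\md$. Also $2\le r\le\min(d,N/8)$ and $\snr\le c(1+\gamma)(r+\log N)$.
\item[(ii)] One cluster, of size $n\le N/2$ with $n\to\infty$, has $\mathcal N(0,\sigma^2I)$ errors. The others are noiseless, and two of them are at distance $\md$. Also $3\le r\le\min(d,n/8)$ and $\snr\le c(1+d/n)(r+\log n)$.
\item[(iii)] Here $k=2$, $r=1$, $d\ge2$, and the centers lie on the first coordinate axis. All errors are $\mathcal N(0,\sigma^2(I-e_1e_1^\T))$. Also $C\log N\le\nmin\le N/100$ and $\snr\le c\,\zeta(1+\sqrt\gamma)$.
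\item[(iv)] As in (iii), except that the smaller cluster is noiseless and $\snr\le c\,\zeta(1+\gamma)$.
\end{itemize}
\end{theorem}

The failure in (i) is not an artifact of exact collinearity. A small enough perturbation of the centers changes the law of the data arbitrarily little in total variation, so the failure also occurs with $r=s=k-1$. It disappears when $\rho$ is bounded. Define
\[
\cR=\zeta+\log N+\sqrt{\gamma\,\zeta\,(\zeta+\log N)} .
\]

\begin{theorem}\label{thm:rho}
Assume Conditions \ref{c:noise} and \ref{c:rank}, a common covariance, and $r\le s$. If $\snr\gtrsim\rho\,\cR$, then $Y$ is a perfect geometric representation with probability at least $1-N^{-1}$.
\end{theorem}

\begin{rmk}
On the basis of simulations with $N$ and $\rho\ne1$ fixed, \citet{LXS} hypothesized that the critical SNR eventually grows linearly in $d$. Theorem \ref{thm:rho} shows that it grows at most like $\sqrt d$ for every fixed $\rho$. Theorems \ref{thm:main} and \ref{thm:lower}(i) show that linear growth is correct for the worst arrangement of the centers.
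\end{rmk}

The factor $\rho$ is caused by the upward bias of the sample eigenvalues. It can be removed without knowing the covariance or choosing $r$. Let $Y(\kappa)$ be the embedding with columns $(\tl_l-\tl_k-\kappa)_+^{1/2}\,\tv_l$, $l<k$. It is again a function of the distances alone.

\begin{theorem}\label{thm:shrink}
Assume Condition \ref{c:noise} with a common covariance, and let $C$ be large enough. For any centers and any $\kappa$ with
\[
C\sigma^2\nmin\cR\le\kappa\le\nmin\md^2/8,
\]
the embedding $Y(\kappa)$ is a perfect geometric representation with probability at least $1-N^{-1}$. Such a $\kappa$ exists whenever $\snr\ge8C\cR$.
\end{theorem}

\begin{rmk}
In Theorem \ref{thm:main}, Condition \ref{c:noise} cannot be replaced by sub-Gaussianity. Let each $\epsilon_i$ be $\mathcal N(0,\sigma^2I)$ with probability $1/N$ and zero otherwise. Take collinear centers, $\nmin\ge2$ and $r=2$. With probability at least $1/e$, exactly one error is nonzero. The data then lie in a plane and the embedding is an isometry, so perfect separation needs an SNR of order $d$.
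\end{rmk}

For merely sub-Gaussian noise some eigenvalue condition is therefore unavoidable. A lower bound on $\lambda_r$ is enough.

\begin{theorem}\label{thm:subg}
Let the errors be $\sigma$-sub-Gaussian with arbitrary covariances. Assume Condition \ref{c:rank} and $\lambda_r\gtrsim\sigma^2(N+d)$. If $\snr\gtrsim\log N+\zeta(1+\gamma)$, then $Y$ is a perfect geometric representation with probability at least $1-N^{-1}$.
\end{theorem}

Since $\lambda_r\ge\nmin\md^2/(2\rho)$ by \eqref{e:lam1} below, Theorems \ref{thm:rho} and \ref{thm:subg} give the following improvement of Theorems 3 and 4 of \citet{LXS}.\footnote{Their Condition 2 is printed with the maximum of two bounds on $\lambda_{r+1}$, but their proofs use both bounds, so we read it as the minimum. It then implies our Condition \ref{c:rank}.}

\begin{corollary}[Balanced, Well-Conditioned Clusters]\label{cor}
Assume Condition \ref{c:rank}, and let $\rho$ and $\zeta$ be bounded, with constants now depending on these bounds. With probability at least $1-N^{-1}$, $Y$ is a perfect geometric representation in either of the following cases:
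\begin{itemize}
\item[(a)] the errors are $\sigma$-sub-Gaussian and $\snr\gtrsim\log N+\gamma$;
\item[(b)] Condition \ref{c:noise} holds with a common covariance and $\snr\gtrsim\log N+\sqrt{\gamma\log N}$.
\end{itemize}
\end{corollary}

The term $\gamma$ in (a) is needed by Theorem \ref{thm:lower}(iv). The other terms are needed by every method, as we now recall.

\section{Relationship with Existing Results for Exact Recovery}

For spherical Gaussian mixtures, \citet{Nd} found the information-theoretic threshold when $k=2$. \citet{CY} showed that, for $k\le\log N$ clusters of nearly equal size, no estimator achieves exact recovery uniformly if the SNR is below a fixed fraction of $4\{1+(1+k\gamma/\log N)^{1/2}\}\log N$. This quantity has order $\cR$. So in that range, Theorem \ref{thm:shrink}, and Theorem \ref{thm:rho} with bounded $\rho$, are optimal among all procedures. For general $k$, the semidefinite relaxation of $k$-means is known to succeed when $\snr\gtrsim\cR$, even with an effective rank in place of $d$, if the whitened noise has independent coordinates \citep{Ro,GV}. Theorem \ref{thm:shrink} reaches the rate $\cR$ with a single eigendecomposition.

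The closest results concern spectral clustering. \citet{LZZ} analyzed $k$-means on the rank $k$ embedding with no eigengap, for spherical Gaussian noise and $\snr\gg k^{20}\zeta(1+\gamma)^2$. \citet{ZZ} weakened this requirement, again for spherical Gaussian noise. For sub-Gaussian noise they assume that the nonzero signal eigenvalues exceed the noise level, or they choose the rank from the data so as to create a gap. For bounded $k$, Theorem \ref{thm:subg} and Corollary \ref{cor}(a) are close to their results, and we include them mainly to complete the comparison with \citet{LXS}. \citet{AFW} obtain the rate of Corollary \ref{cor}(b) for bounded $k$ and $\rho$ after deleting the diagonal of the Gram matrix. These papers bound misclassification rates, in several cases with sharp constants, which we do not attempt. Also, $k$-means can succeed without a perfect geometric representation, so Theorem \ref{thm:lower} does not conflict with them. What Theorems \ref{thm:diam}--\ref{thm:lower} add is a gap-free guarantee for non-Gaussian, anisotropic and cluster-dependent noise, with the correct order in $N$, $d$, $r$ and $\nmin$. Eigenvalue shrinkage for CMDS was proposed by \citet{PG}, \citet{DS} and \citet[Theorem 5]{LXS}.

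Theorem \ref{thm:diam} includes a delocalization statement for eigenvectors at the edge of the noise spectrum. \citet{TL} use delocalization in a similar way for network embeddings of too large a dimension. Such statements are usually derived from local laws; see \citet{VW} and, under concentration of quadratic forms, \citet{MM}. We use the rank-one update identities from that literature, but we do not identify a limiting spectrum or assume that its edge is regular. Leaving samples out follows \citet{AFW} and \citet{ZZ}. Lemma \ref{l:barrier} adapts the barrier method of \citet{BSS} and \citet{SV}, and Lemma \ref{l:ccp} uses an argument of \citet{Ad}.

\section{Discussion}

In high dimensions, the worst-case cost of CMDS comes from retained directions that carry little signal but receive a weight of order $\sigma\sqrt d$. Theorem \ref{thm:diam} shows that these directions never do more harm than they do for spherical Gaussian noise. Theorem \ref{thm:shrink} shows that, for a common covariance, shrinkage removes this cost. Several questions remain. Our constants are not sharp, and we have not shown that the factor $\rho$ in Theorem \ref{thm:rho} is the best possible. The bounds involve $d$ rather than an effective dimension. Finally, choosing $\kappa$ requires knowledge of $\sigma$ and $\nmin$ up to constants.

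\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\setcounter{equation}{0}
\bigskip
\noindent{\bf\LARGE Appendix}
\medskip

Throughout, $L=\lceil\log N\rceil$ and $m=r+s+L$. A bound holds \emph{with high probability} (w.h.p.) if, for any fixed $A$, it holds with probability at least $1-N^{-A}$ once its constants are large enough. Polynomially many such bounds then hold simultaneously w.h.p. Columns of $Y$ with $\tl_l=0$ vanish and are ignored. Taking $T$ of rank one shows that Condition \ref{c:noise} makes the errors $C\sigma$-sub-Gaussian.

\section{Proofs for Main Theorems}

We use the following two results. The lemma is proved in Section \ref{s:rmt} and the proposition in Section \ref{s:pert}.

\begin{lemma}\label{l:gram}
(a) Under Condition \ref{c:noise}, w.h.p. $\|HH^\T-\mathrm{diag}(\tr\Sigma_i)\|\le C_1\sigma^2(N+\sqrt{Nd})$.

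(b) For $C\sigma$-sub-Gaussian errors, put $(\tau,b)=(0,\sigma^2(N+d))$. Under Condition \ref{c:noise} with common covariance $\Sigma$, one may instead put $(\tau,b)=(\tr\Sigma,\sigma^2(N+\sqrt{Nd}))$. In both cases, w.h.p., as quadratic forms on $1^\perp$,
\begin{equation}\label{e:sand}
\tfrac12MM^\T-C_2bI\preceq B-\tau I\preceq\tfrac32MM^\T+C_2bI .
\end{equation}
\end{lemma}

\begin{proposition}\label{p:pair}
There is an absolute constant $K\ge600$ with the following property. Assume Condition \ref{c:noise}. Let $i,j$ belong to one cluster, whose class has size $n\ge Km$. Put
\[
p_0=(1+d/n)^{-1/2},\qquad\theta_+=\max_q\tr\Sigma_q+C_1\sigma^2(N+\sqrt{Nd}),\qquad\pi_l=p_0+(1-\theta_+/\tl_l)_+ .
\]
Then w.h.p., for all $\delta\in[p_0,mp_0]$,
\[
\sum_{l\le r:\ \pi_l\ge\delta}\pi_l\,(Y_{il}-Y_{jl})^2\lesssim\sigma^2m/\delta .
\]
\end{proposition}

For two clusters $a,a'$ with indicator vectors $1_a,1_{a'}$, let $w=1_a/n_a-1_{a'}/n_{a'}$. Then $w\perp1$, $\|w\|^2\le2/\nmin$ and $\|M^\T w\|\ge\md$. In particular,
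\begin{equation}\label{e:lam1}
\lambda_1\ge\nmin\md^2/2 .
\end{equation}

\begin{lemma}\label{l:centroid}
(a) If the cluster centroids of an embedding $Z$ are more than $4\din(Z)$ apart, then $Z$ is a perfect geometric representation.

(b) Assume \eqref{e:sand} and $\md^2\gtrsim b/\nmin$. Put $\lambda_*=\tau+C_2b+\nmin\md^2/8$. If $ZZ^\T\succeq B-\lambda_*I$, then the centroids of $Z$ are at least $\md/\sqrt5$ apart. Under Condition \ref{c:rank} we have $\tl_{r+1}\le\lambda_*$, so this applies to $Z=Y$.
\end{lemma}

\begin{proof}
Each row is within $\din(Z)$ of its centroid, which gives (a). For (b), the squared distance between two centroids is
\[
w^\T ZZ^\T w\ge\tfrac12\md^2-\big(2C_2b+\nmin\md^2/8\big)\frac2{\nmin}\ge\tfrac15\md^2 .
\]
The min--max principle and \eqref{e:sand} give $\tl_{r+1}\le\tau+\frac32\lambda_{r+1}+C_2b\le\lambda_*$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:diam} and \ref{thm:main}}

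Fix $i,j$ in one cluster, with class size $n\ge n_*$. If $n\ge Km$, Proposition \ref{p:pair} with $\delta=p_0$ gives $\|Y_i-Y_j\|^2\lesssim\sigma^2m/p_0^2$ w.h.p. If $n<Km$, then w.h.p.
\[
\|Y_i-Y_j\|^2\le\|\epsilon_i-\epsilon_j\|^2\lesssim\sigma^2(d+L)\lesssim\sigma^2m(1+d/n).
\]
A union bound proves Theorem \ref{thm:diam}. Theorem \ref{thm:main} follows from Lemma \ref{l:centroid}, because the two choices of $b/\nmin$ are $\sigma^2\zeta(1+\gamma)$ and $\sigma^2\zeta(1+\sqrt\gamma)$. \qed

\subsection{Proofs of Theorems \ref{thm:rho} and \ref{thm:shrink}}

Use the second choice of $(\tau,b)$, so that $b\le\sigma^2\nmin\cR$. Put $\hat\lambda_l=\tl_l-\tau$ and $\kappa_*=C_3\sigma^2\nmin\cR$ with $C_3$ large. We claim that w.h.p., whenever $\ell_i=\ell_j$,
\begin{equation}\label{e:shr}
\sum_{l:\ \hat\lambda_l\ge\kappa_*}\hat\lambda_l\,\{\tv_l(i)-\tv_l(j)\}^2\lesssim\sigma^2\cR .
\end{equation}
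By \eqref{e:sand}, only indices $l\le s$ occur. So to prove the claim we take $r=s$, and then $m+(dm/\nmin)^{1/2}\lesssim\cR$.

Suppose first that $N\ge Km$. Since $\tau\le\sigma^2d$, each index in \eqref{e:shr} satisfies
\[
\pi_l\ge\frac{\hat\lambda_l}{2\tl_l}\ge\frac14\min\Big(1,\frac{\kappa_*}{\sigma^2d}\Big)\ge\delta_1:=\frac14\min\Big(1,\sqrt{\frac{m\nmin}d}\Big).
\]
Also $\delta_1\le mp_0$. Proposition \ref{p:pair} with $\delta=\max(p_0,\delta_1)$ bounds the sum by $C\sigma^2m/\delta_1\lesssim\sigma^2\cR$.

If $N<Km$, then $N\lesssim1$ or $N\lesssim k$, so $\nmin\lesssim1$. The form $B-\tau I+C_2bI$ is nonnegative on $1^\perp$, so its value at $e_i-e_j$ bounds the sum. By \eqref{e:sand} this value is at most $4C_2b\lesssim\sigma^2\cR$. This proves \eqref{e:shr}.

For Theorem \ref{thm:shrink}, note that $|\tl_k-\tau|\le C_2b$ by \eqref{e:sand}. Hence $\tau+\kappa_*\le\tl_k+\kappa\le\lambda_*$. The first inequality and \eqref{e:shr} give $\din(Y(\kappa))^2\lesssim\sigma^2\cR$. The second lets us conclude by Lemma \ref{l:centroid}.

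For Theorem \ref{thm:rho}, inequality \eqref{e:lam1} shows that $\lambda_r$ exceeds a large multiple of $\kappa_*$. By \eqref{e:sand}, $\kappa_*\le\lambda_l/4\le\hat\lambda_l\le2\lambda_l$ for $l\le r$. Let $Z$ have columns $\hat\lambda_l^{1/2}\tv_l$, $l\le r$. Then $\din(Z)^2\lesssim\sigma^2\cR$. Moreover $ZZ^\T\succeq B-\max(\tau,\tl_{r+1})I$, so the centroids of $Z$ are at least $\md/\sqrt5$ apart. We obtain $Y$ by multiplying column $l$ of $Z$ by $(1+\tau/\hat\lambda_l)^{1/2}$. The ratio of any two of these factors is at most $(\hat\lambda_1/\hat\lambda_r)^{1/2}\le(8\rho)^{1/2}$. Thus Lemma \ref{l:centroid}(a) applies to $Y$ when $\md^2\gtrsim\rho\,\sigma^2\cR$. \qed

\subsection{Proof of Theorem \ref{thm:subg}}

We begin with an identity that is used again in Section \ref{s:pert}. Let $N\ge3$, and relabel a given pair from one cluster as samples $1$ and $2$. Let $\bar x'$, $S'$ and $H'$ be the mean, the scatter matrix and the noise matrix of the other samples. Put $\chi=(1-2/N)^{1/2}$ and
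\begin{equation}\label{e:a}
\nu=\sqrt2(\mu_{\ell_1}-\bar x'),\qquad a_-=\frac{\epsilon_1-\epsilon_2}{\sqrt2},\qquad a_+=\chi\Big(\nu+\frac{\epsilon_1+\epsilon_2}{\sqrt2}\Big).
\end{equation}
Then $S=S'+a_-a_-^\T+a_+a_+^\T$, and $(S',\nu)$ is independent of $(\epsilon_1,\epsilon_2)$. Hence
\begin{equation}\label{e:eig}
(\tl_l-S')u_l=\alpha_la_-+\beta_la_+,
\end{equation}
where $\alpha_l=\ip{a_-}{u_l}=(Y_{1l}-Y_{2l})/\sqrt2$ and $\beta_l=\ip{a_+}{u_l}=(Y_{1l}+Y_{2l})/(\sqrt2\chi)$.

Now fix a small constant $\varepsilon$, and take $\theta=C\sigma^2(N+d)$ with $\|H\|^2\le\varepsilon\theta$ w.h.p. By \eqref{e:sand} we may assume $\tl_r\ge2\theta$. Note that $\|a_-\|^2\le\varepsilon\theta$. If $\nmin\le2$, this already gives $\din^2\lesssim\theta/\nmin$, so assume $\nmin\ge3$.

Let $\Pi$ be the spectral projection of $S'$ on $[0,\theta]$. Since $\|H'\|^2\le\theta$, the rank of $I-\Pi$ is at most $s$. By independence, $\|(I-\Pi)a_-\|^2\lesssim\sigma^2(s+L)$ w.h.p. A third sample $q$ from the same cluster satisfies $\|\Pi(x_q-\bar x')\|^2\le\|\Pi S'\Pi\|\le\theta$, and therefore $\|\Pi a_+\|^2\lesssim\theta$. On the range of $\Pi$, the inverse of $\tl_l-S'$ has norm at most $2/\tl_l\le1/\theta$. So \eqref{e:eig} gives, for $l\le r$,
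\[
(1-\varepsilon)|\alpha_l|\le|\ip{(I-\Pi)a_-}{u_l}|+2\|a_-\|\,\|\Pi a_+\|\,|\beta_l|/\tl_l .
\]
By Bessel's inequality, the squared averages of the vectors $\tv_l$ over the cluster sum to at most $1/\nmin$. Hence $\sum_{l\le r}\beta_l^2/\tl_l\lesssim1/\nmin+\din^2/\theta$. Squaring, summing over $l$ and maximizing over pairs yields
\[
\din^2\lesssim\sigma^2(s+L)+\varepsilon\theta/\nmin+\varepsilon\din^2,
\]
with a constant independent of $\varepsilon$. Absorb the last term, use $s\le\zeta$, and apply Lemma \ref{l:centroid}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

All estimates in this proof hold with probability tending to one. Ties between eigenvalues, if any, are broken uniformly at random. Let $\bar Y_a$ be the centroids. The mean squared distance from the rows of a cluster to its centroid is at most $\din^2/2$. Averaging over pairs from clusters $1$ and $2$ gives $\dbtw^2\le\|\bar Y_1-\bar Y_2\|^2+\din^2$. A perfect geometric representation therefore satisfies
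\begin{equation}\label{e:nec}
\|\bar Y_1-\bar Y_2\|^2>3\din^2 .
\end{equation}

\emph{Parts (i) and (ii).} In (i), put $n=N$ and let $\mathcal V\subset\R^N$ be the orthogonal complement of $1$ and the columns of $M$. In (ii), let $\mathcal V$ consist of the vectors that are supported on the noisy cluster and sum to zero. The compression of $B$ to $\mathcal V$ is a Wishart matrix. The usual lower bound for the least singular value of a Gaussian submatrix of size $\max(\dim\mathcal V,d)\times r$ gives $\tl_r\ge c\sigma^2(n+d)$.

The range of $B$ lies in the sum of $\mathcal V$ and a space of dimension $1$ in (i), or at most $2$ in (ii). So $\mathcal V\cap\mathrm{span}(\tv_1,\dots,\tv_r)$ contains a subspace of dimension $r'=r-1$ or $r-2$ respectively, and $r'\ge r/3$. Choose such a subspace uniformly, with projection $\Pi$. Then $YY^\T\succeq\tl_r\Pi$. The law of $B$ is invariant under the orthogonal group of $\mathcal V$. Hence $\Pi$ is distributed as the projection on the range of a matrix $\Xi$ whose $r'$ columns are independent standard Gaussian vectors in $\mathcal V$.

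Take $\lfloor n/8\rfloor$ disjoint pairs $(i,j)$ inside a large noisy cluster. The vectors $v=(e_i-e_j)/\sqrt2$ are orthonormal in $\mathcal V$, and $\|\Pi v\|^2\ge\|\Xi^\T v\|^2/\|\Xi\|^2$. The numerators are independent $\chi^2_{r'}$ variables, so their maximum is at least $c(r+\log n)$. The denominator is at most $Cn$. Thus
\[
\din^2\ge c\sigma^2(1+d/n)(r+\log n).
\]
In (ii) we conclude from $\dbtw\le\md$. In (i), the two large clusters satisfy $\|\bar Y_1-\bar Y_2\|\le\md+C\sigma\sqrt{1+\gamma}$, which contradicts \eqref{e:nec}.

\emph{Parts (iii) and (iv).} Let $\bar n=n_1n_2/N$, and let $S'$ now be the within-cluster scatter matrix. Then $S=S'+aa^\T$, where $a=\pm\sqrt{\lambda_1}\,e_1+a'$ is $\sqrt{\bar n}$ times the difference of the cluster means, and $\lambda_1=\bar n\md^2$. The vector $a'$ is Gaussian and independent of $S'$. Its covariance is $\Sigma=\sigma^2(I-e_1e_1^\T)$ in (iii) and $(\nmin/N)\Sigma$ in (iv). Moreover $S'e_1=0$ and $\tl_1\ge\lambda_1(S')\ge0.9\sigma^2\max(N,d)$.

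Put $\alpha=\ip a{u_1}$. We have $\|\bar Y_1-\bar Y_2\|^2=\alpha^2/\bar n$ and $\tl_1-\alpha^2=u_1^\T S'u_1\le N\din^2/2$. So \eqref{e:nec} would imply
\begin{equation}\label{e:alpha}
\alpha^2\ge5\bar n\tl_1/N\ge4\sigma^2\nmin\max(1,\gamma).
\end{equation}
The first coordinate of $Su_1=\tl_1u_1$ shows that $(1-\lambda_1/\tl_1)\alpha=\ip{a'}{u_1}$. In both parts $\lambda_1\le\tl_1/10$, so $\alpha^2\le1.25\|a'\|^2$. In (iv), $\|a'\|^2\le2\sigma^2\nmin\max(1,\gamma)$, which contradicts \eqref{e:alpha}.

In (iii) it suffices to prove $\alpha^2\lesssim\sigma^2(1+\gamma)\log N$. This is clear if $\tr\Sigma\lesssim\sigma^2m$. Otherwise we use Section \ref{s:pert} with $n=N$ and $\theta=\lambda_1(S')$. The pair $(S',\theta)$ is admissible there, because $\rank(S'-H^\T H)\le2$ and $\lambda_3(HH^\T)\le\theta\le\lambda_1(HH^\T)$. Put $y=\tl_1-\theta$. Since $a'^\T G_ye_1=0$, the derivation of \eqref{e:id} gives
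\[
(1-\lambda_1/\tl_1-a'^\T G_ya')\,\alpha=\ip{ha'}{u_1}.
\]
The bounds \eqref{e:diag} apply to $a'$, which has the law of $a_-$. By Lemma \ref{l:key}, $\lambda_1/\tl_1\le4cp_0\le p(0)/4$ when $c$ is small. Hence $\alpha^2\lesssim F(g)/p(0)^2\lesssim\sigma^2m/p_0^2$ by \eqref{e:Fp}, as required. \qed

\section{The Embedding Perturbation Bound}\label{s:pert}

Here we prove Proposition \ref{p:pair}. The plan is to solve \eqref{e:eig} on the part of the spectrum of $S'$ that lies below a level $\theta\le\tl_r$. In place of an eigengap we use a smooth cutoff of width $g$. The directions that it leaves out carry a total noise variance of order $\sigma^2m$ in the typical case. Until $K$ is fixed in Step 4, implied constants do not depend on $K$.

\subsection{The cutoff scale}

Fix a class of size $n\ge Km$ with covariance $\Sigma$, and suppose $\tr\Sigma>(K+8)\sigma^2m$. Put $W=H^\T H$ and $g_0=\sigma^2/p_0$. A pair consisting of a matrix $S'\succeq0$ and a number $\theta\ge0$ is \emph{admissible} if:
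\begin{itemize}
\item $\rank(S'-W)\le8m$, and $S'$ has at most $8m$ eigenvalues above $\theta$;
\item $\theta$ is within $C_1\sigma^2(N+\sqrt{Nd})$ of the set $\mathcal T=\{0,\tr\Sigma_1,\dots,\tr\Sigma_N\}$.
\end{itemize}
We identify a function $\varphi(x)$ of a real variable with the matrix $\varphi(\theta I-S')$. Only arguments $x\le\theta$ matter. For $y>0$ define
\[
f(y)=\tr\Big(\Sigma\,\frac{1_{x\ge0}}{x+y}\Big),\qquad F(y)=y^2|f'(y)|=\tr\Big(\Sigma\,\frac{y^2\,1_{x\ge0}}{(x+y)^2}\Big).
\]
The function $F$ is continuous and nondecreasing, and $F(\infty)\ge\tr\Sigma-8\sigma^2m>K\sigma^2m$. So we can define, for $y\ge0$,
\[
g=\min\{y'\ge g_0:F(y')\ge K\sigma^2m\},\qquad p(y)=1-f(g+y),\qquad\omega(y)=\frac{g+y}{\theta+g+y}.
\]
The next lemma, proved in Section \ref{s:rmt}, is our substitute for an eigengap.

\begin{lemma}\label{l:key}
If $K$ is large enough, then w.h.p. every admissible pair satisfies $p(0)\ge c\{p_0+F(g)/g\}$, where $c$ does not depend on $K$.
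\end{lemma}

We record three consequences. By convexity and the lemma, $p(y)\ge p(0)+y|f'(g+y)|\gtrsim(g+y)|f'(g+y)|$. Since $x\le\theta$, the last quantity is at least $\omega(y)\{1-p(y)\}$. Therefore
\begin{equation}\label{e:p}
p(y)\gtrsim p_0+\omega(y),\qquad\frac{|f'(g+y)|}{p(y)^2}\lesssim\frac1{(g+y)p(0)}\lesssim\frac g{g+y}\cdot\frac1{K\sigma^2m}.
\end{equation}
Also, for $\delta\in[p_0,mp_0]$,
\begin{equation}\label{e:Fp}
F(g)/\max\{\delta,p(0)\}\lesssim K\sigma^2m/\delta .
\end{equation}
Indeed, either $F(g)=K\sigma^2m$, or else $g=g_0$ and $F(g)/p(0)\lesssim g_0\le\sigma^2m/\delta$.

\subsection{Proof of Proposition \ref{p:pair}}

We use the notation of \eqref{e:a} and \eqref{e:eig}. For a symmetric matrix $T$, write $\|T\|_\Sigma^2=\tr(\Sigma T^2)$ and $\|T\|_\nu^2=\|T\|_\Sigma^2+\|T\nu\|^2$.

\begin{lemma}\label{l:forms}
Condition on $\epsilon_3,\dots,\epsilon_N$, and fix a symmetric $T$, an orthogonal projection $P$ and $t\ge1$. With probability at least $1-Ce^{-t}$,
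\begin{align}
|a_-^\T Ta_--\tr(\Sigma T)|&\lesssim\sigma\sqrt t\,\|T\|_\Sigma+\sigma^2t\|T\|,\label{e:f1}\\
|a_-^\T Ta_+|&\lesssim\sigma\sqrt t\,\|T\|_\nu+\sigma^2t\|T\|,\label{e:f2}\\
\tfrac12\|P\|_\Sigma^2-C\sigma^2t\le\|Pa_-\|^2&\le2\|P\|_\Sigma^2+C\sigma^2t,\qquad\|Pa_+\|^2\ge\tfrac14\|P\|_\nu^2-C\sigma^2t.\label{e:f3}
\end{align}
\end{lemma}

\begin{proof}
Condition \ref{c:noise}, applied to $T^2$, gives $\|T\epsilon_2\|\lesssim\|T\|_\Sigma+\sigma\sqrt t\|T\|$. Given $\epsilon_2$, sub-Gaussianity gives $|\epsilon_1^\T T\epsilon_2|\lesssim\sigma\sqrt t\|T\epsilon_2\|$. Expanding the quadratic form proves \eqref{e:f1}, and the same bound for $(\epsilon_1+\epsilon_2)/\sqrt2$. Next,
\[
a_-^\T Ta_+/\chi=a_-^\T T\nu+(\epsilon_1^\T T\epsilon_1-\epsilon_2^\T T\epsilon_2)/2 .
\]
The two quadratic forms have the same mean, which proves \eqref{e:f2}. For \eqref{e:f3}, take $T=P$, bound $|\ip{P\nu}{\epsilon_1+\epsilon_2}|$ by $C\sigma\sqrt t\|P\nu\|$, and use $\chi^2\ge1/2$ and the inequality of arithmetic and geometric means.
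\end{proof}

If $\tr\Sigma\le(K+8)\sigma^2m$, then $\|\epsilon_1-\epsilon_2\|^2\lesssim K\sigma^2m$ w.h.p., and the proposition follows because $\pi_l\le2$. So assume the opposite, and set $\theta=\lambda_{r+s+1}(H'^\T H')$. The centered data matrix of samples $3,\dots,N$ differs from $H'$ by a matrix of rank at most $s+1$. By Weyl's inequalities, $\tl_r\ge\lambda_r(S')\ge\theta$, and $S'$ has at most $r+2s+1$ eigenvalues above $\theta$. Also $\rank(S'-W)\le2s+4$. By Lemma \ref{l:gram}(a), w.h.p. $(S',\theta)$ is admissible and $\theta\le\theta_+$. The quantities $S',\theta,g,\nu$ do not depend on $\epsilon_1,\epsilon_2$.

Define $h(x)=1$ for $x\le g$ and $h(x)=g/(x+g)$ for $x>g$. For $y\ge0$ put
\[
G_y(x)=\frac{1-h(x)}{x+y}\,1_{x>g},\qquad R_y(x)=\frac{1_{x\ge0}}{x+g+y}.
\]
Then $0\le G_y\le R_y$. Let $y_l=\tl_l-\theta\ge0$. Since $1=h+G_{y_l}(x+y_l)$, equation \eqref{e:eig} gives
\begin{equation}\label{e:id}
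(1-a_-^\T G_{y_l}a_-)\,\alpha_l=\ip{ha_-}{u_l}+\beta_l\,a_-^\T G_{y_l}a_+ .
\end{equation}

\emph{Step 1: the first two terms of \eqref{e:id}.} There are at most $N+1$ distinct projections of the form $1_{0\le x\le x_0}$. Apply \eqref{e:f3} to all of them with $t=CL$. Let $\varphi$ vanish for $x<0$ and be nonnegative and nonincreasing on $[0,\infty)$. As a matrix, $\varphi$ is a nonnegative combination of these projections, with total weight at most $\varphi(0)$. So w.h.p., simultaneously for all such $\varphi$,
\begin{equation}\label{e:mono}
\begin{gathered}
\tfrac12\tr(\Sigma\varphi)-C\sigma^2L\varphi(0)\le a_-^\T\varphi a_-\le2\tr(\Sigma\varphi)+C\sigma^2L\varphi(0),\\
a_+^\T\varphi a_+\ge\tfrac14\{\tr(\Sigma\varphi)+\nu^\T\varphi\nu\}-C\sigma^2L\varphi(0).
\end{gathered}
\end{equation}
We claim that w.h.p., for all $y\ge0$,
\begin{equation}\label{e:diag}
1-a_-^\T G_ya_-\ge\tfrac12p(y),\qquad\|R_ya_-\|^2\lesssim|f'(g+y)|,\qquad\|ha_-\|^2\lesssim F(g).
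\end{equation}
Recall that $\sigma^2L\le F(g)/K$. Apply \eqref{e:f1} to $R_0$, and \eqref{e:mono} to $R_0-R_y$. This gives
\[
1-a_-^\T R_ya_-\ge p(0)+\tfrac12\{p(y)-p(0)\}-\frac{CF(g)}{g\sqrt K}.
\]
The first claim follows from Lemma \ref{l:key} when $K$ is large. The second follows from \eqref{e:mono} for $R_y^2$, because $F(g+y)\ge F(g)$. The third follows from \eqref{e:f1} for $h^2$, because $\tr(\Sigma h^2)\le8\sigma^2m+4F(g)$.

\emph{Step 2: a uniform bound for the cross term.} For an integer $e\ge0$, let block $e$ be the set of $l\le r$ with $2^{em}\le\omega(y_l)/\omega(0)<2^{(e+1)m}$. Given a unit vector $(c_l)$ indexed by this block, put
\[
\psi=\sum_lc_l\beta_lG_{y_l},\qquad\bar\psi=\sum_l|c_l\beta_l|R_{y_l}.
\]
For $x\ge0$ we have $\bar\psi(x)\ge\bar\psi(0)\,g/(x+g)$. Hence
\begin{equation}\label{e:sup}
\|\bar\psi\|_\nu^2\ge F(g)\,\bar\psi(0)^2\ge K\sigma^2m\,\bar\psi(0)^2 .
\end{equation}
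We show that w.h.p., for all blocks and all $(c_l)$,
\begin{equation}\label{e:cross}
|a_-^\T\psi a_+|\lesssim(1+e)\,\sigma\sqrt m\,\|\bar\psi\|_\nu .
\end{equation}

If $\theta\le g$, then $\psi=0$. Otherwise, for $g<x\le\theta$ put $v=(\theta-x+g)/\theta\in(0,1)$. Then $x+y=(\theta+g+y)\{1-v+\omega(y)v\}$. Let $\omega_j=2^{j+1}\omega(0)$. When $\omega_j/2\le\omega(y)<\omega_j$, a geometric series gives
\[
G_y=\sum_{q\ge0}\frac{\{\omega_j-\omega(y)\}^q}{\theta+g+y}\,\varphi_{j,q},\qquad\varphi_{j,q}=\frac{(1-h)\,v^q}{(1-v+\omega_jv)^{q+1}}\,1_{x>g}.
\]
The $q$th term lies pointwise between $0$ and $2^{-q}G_y$. Consequently $\psi=\sum_q\psi_q$, where $|\psi_q|\le2^{-q}\bar\psi$ pointwise and
\[
\psi_q\in\mathcal L_{e,q}=\mathrm{span}\{\varphi_{j,q}:em\le j<(e+1)m\}.
\]
These spaces have dimension at most $m$ and do not depend on $\epsilon_1,\epsilon_2$.

Take $t=C(m+e+q)$, and equip $\mathcal L_{e,q}$ with the norm on the right of \eqref{e:f2}. Its unit sphere has a $1/2$-net with at most $5^m$ points. Apply \eqref{e:f2} on this net. By linearity in $T$ and a union bound over $e$ and $q$, w.h.p. \eqref{e:f2} holds on every space $\mathcal L_{e,q}$. Thus
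\[
|a_-^\T\psi a_+|\lesssim\sum_{q\ge0}2^{-q}\Big\{\sigma\sqrt{m+e+q}\,\|\bar\psi\|_\nu+\sigma^2(m+e+q)\,\bar\psi(0)\Big\}.
\]
Together with \eqref{e:sup}, this proves \eqref{e:cross}.

\emph{Step 3: orthonormality bounds $\|\bar\psi\|_\nu$.} This step is the reason that no assumption on the centers is needed. Let $\tilde c_l=|c_l|\,\mathrm{sign}(\beta_l)$. By \eqref{e:eig} and the identity $(x+y)R_y=1_{x\ge0}-gR_y$,
\[
\bar\psi a_++\sum_l\tilde c_l\alpha_lR_{y_l}a_-=1_{x\ge0}\sum_l\tilde c_lu_l-\int_0^\infty g\exp(-tg)\exp(-tx)1_{x\ge0}\sum_l\tilde c_l\exp(-ty_l)u_l\,dt .
\]
The $u_l$ are orthonormal, so the right side has norm at most $2$. By \eqref{e:mono} for $\bar\psi^2$ and by \eqref{e:sup}, we have $\|\bar\psi\|_\nu\lesssim\|\bar\psi a_+\|$ when $K$ is large.

Let $A_e^2=\sum p(y_l)^2\alpha_l^2$, summed over block $e$. On this block $g+y_l\ge2^{em}g$. The Cauchy--Schwarz inequality, \eqref{e:diag} and \eqref{e:p} now give
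\begin{equation}\label{e:norm}
\|\bar\psi\|_\nu\lesssim1+A_e\max_l\frac{|f'(g+y_l)|^{1/2}}{p(y_l)}\lesssim1+\frac{2^{-em/2}A_e}{\sigma\sqrt{Km}} .
\end{equation}

\emph{Step 4: summation.} Let $E_e^2=\sum\ip{ha_-}{u_l}^2$, summed over block $e$. By Bessel's inequality and \eqref{e:diag}, $\sum_eE_e^2\lesssim F(g)$. Take Euclidean norms over the block in \eqref{e:id}. The norm of the last term is the supremum of $|a_-^\T\psi a_+|$ over $(c_l)$. So \eqref{e:diag}, \eqref{e:cross} and \eqref{e:norm} give
\[
A_e\lesssim E_e+(1+e)\sigma\sqrt m+(1+e)2^{-em/2}K^{-1/2}A_e .
\]
Now fix $K$ so large that the last term can be absorbed and all earlier requirements hold.

Since $\theta\lesssim\sigma^2(N+d)$ and $p_0^2(N+d)\le N$, we have $\omega(0)\gtrsim p_0/N$. By \eqref{e:p}, $p(y_l)\gtrsim\pi_l$. Hence an index $l$ in block $e$ with $\pi_l\ge\delta$ satisfies
\[
p(y_l)\gtrsim\delta_e:=\max\{\delta,\,p(0),\,2^{em}p_0/N\}.
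\]
As $\delta\le Np_0$ and $N^2\le2^{3m}$, we have $\delta_e\ge\delta\max(1,2^{e-3})$. Therefore
\[
\sum_{l\le r:\ \pi_l\ge\delta}\pi_l\alpha_l^2\lesssim\sum_e\frac{A_e^2}{\delta_e}\lesssim\frac{F(g)}{\max\{\delta,p(0)\}}+\frac{\sigma^2m}\delta\sum_{e\ge0}(1+e)^22^{-e}.
\]
By \eqref{e:Fp}, the right side is at most $C\sigma^2m/\delta$. \qed

\section{Proofs of Random Matrix Lemmas}\label{s:rmt}

\subsection{Domination of the noise scatter}

When $\Sigma$ has eigenvalues far below $\sigma^2$, the noise scatter need not be bounded by $C(n+d)\Sigma$. The next lemma shows that the excess has small trace.

\begin{lemma}\label{l:barrier}
Let $\epsilon_1,\dots,\epsilon_n$, $n\le N$, satisfy Condition \ref{c:noise} with covariance $\Sigma$. Then w.h.p. there is a matrix $\Gamma\succeq0$ such that
\[
\sum_{q\le n}\epsilon_q\epsilon_q^\T\preceq(16d+4n)\Sigma+\Gamma,\qquad\tr\Gamma\lesssim\sigma^2L(n+d).
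\]
\end{lemma}

\begin{proof}
Let $D=C\sigma^2L$ and $A_0=16d\Sigma+DI$. We construct matrices $A_q\succeq DI$ and follow $\Phi_q=\tr(\Sigma A_q^{-1})$, starting from $\Phi_0\le1/16$. At step $q$ put $T=(A_{q-1}+4\Sigma)^{-1}$. We stop if $\Phi_{q-1}>1/8$ or $\epsilon_q^\T T\epsilon_q>1/2$. If $\Phi_{q-1}\le1/8$, then $\tr(\Sigma T)\le1/8$ and $\|T\|\le1/D$. So by Condition \ref{c:noise}, w.h.p. the second cause never stops the construction.

If we do not stop, then $A'=T^{-1}-\epsilon_q\epsilon_q^\T$ is positive definite and has at most one eigenvalue below $D$. Put $A_q=A'+Dv_qv_q^\T$, where $v_q$ is a unit eigenvector for the least eigenvalue of $A'$. Then $A_q\succeq DI$. The Sherman--Morrison formula and the inequality $A_{q-1}^{-1}\succeq T+4T\Sigma T$ give
\[
\Phi_q-\Phi_{q-1}\le\xi_q-4\tr(\Sigma T\Sigma T),\qquad\xi_q=2\,\epsilon_q^\T T\Sigma T\epsilon_q\,1\{\epsilon_q^\T T\epsilon_q\le1/2\}.
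\]
Here $0\le\xi_q\le\sigma^2/D$, and the conditional mean of $\xi_q$ is at most $2\tr(\Sigma T\Sigma T)$. Since $\exp(x)\le1+2x$ on $[0,1]$, the exponential of $D/\sigma^2$ times the partial sums of the right side is a supermartingale. The maximal inequality shows that some $\Phi_q$ exceeds $1/8$ with probability at most $\exp\{-D/(16\sigma^2)\}$.

So w.h.p. all $n$ steps are completed. Then $A_n\succeq0$ is the claim, with $\Gamma=D(I+\sum_qv_qv_q^\T)$.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}

Always $F(g)/g\le f(g)$, so the lemma is immediate if $f(g)\le1/2$. Assume $f(g)>1/2$. The Cauchy--Schwarz inequality gives $f(g)^2\le\sigma^2dF(g)/g^2$. Either $g=g_0$ or $F(g)=K\sigma^2m\le\sigma^2N$, and in both cases $g\le2Ng_0$.

\emph{Concentration.} Let $\mathcal G$ be the set of points of the lattice $(g_0/100)(\mathbb Z+\mathrm i\mathbb Z)$ in the upper half plane that lie within $CNg_0$ of $\mathcal T$. It is deterministic and has $O(N^3)$ points. Since $\sigma^2(N+\sqrt{Nd})\le2Ng_0$, it contains a point
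\[
z=\theta+g'+\mathrm i\eta,\qquad0.99g\le g'\le g,\quad g/5\le\eta\le g/4 .
\]
Extend $f$ to complex arguments, and put $f_z=f(g'+\mathrm i\eta)$ and $\iota=-\operatorname{Im}f_z$. Comparing term by term,
\begin{equation}\label{e:iota}
\frac{F(g)}{6g}\le\iota\le\frac{F(g)}{3g},\qquad0\le f(g')-\operatorname{Re}f_z\le\frac\eta{g'}\,\iota\le0.26\,\iota .
\end{equation}

Number the samples of the class $1,\dots,n$, and put $n_0=600m\le n$. Define
\begin{align*}
W^{(q)}&=W-\epsilon_q\epsilon_q^\T,&Q^{(q)}&=\epsilon_q^\T(z-W^{(q)})^{-1}\epsilon_q&&(q\le n),\\
W_q&=W-\textstyle\sum_{j\le q}\epsilon_j\epsilon_j^\T,&Q_q&=\epsilon_q^\T(z-W_q)^{-1}\epsilon_q&&(q\le n_0).
\end{align*}
Let $\widehat W$ be $W$ or any of these matrices. Then $\rank(\widehat W-S')\le608m$. So the resolvents of $\widehat W$ and $S'$ differ by a matrix of rank at most $608m$ and norm at most $2/\eta$. The eigenvalues of $S'$ above $\theta$ contribute at most $8\sigma^2m/\eta$ to $\tr\{\Sigma(z-S')^{-1}\}$. Hence
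\[
\big|\tr\{\Sigma(z-\widehat W)^{-1}\}-f_z\big|\lesssim\sigma^2m/g\lesssim\iota/K .
\]
Taking imaginary parts gives $\tr(\Sigma|z-\widehat W|^{-2})\le2\iota/\eta$.

Both $W^{(q)}$ and $W_q$ are independent of $\epsilon_q$. Apply Condition \ref{c:noise} to the real and imaginary parts of their resolvents, for all $q$ and all points of $\mathcal G$. This event holds w.h.p. and does not depend on $(S',\theta)$. On it, each quadratic form differs from its conditional mean by at most $C\{\sigma(L\iota/\eta)^{1/2}+\sigma^2L/\eta\}\lesssim\iota/\sqrt K$. For large $K$ we obtain
\begin{equation}\label{e:Q}
|Q^{(q)}-f_z|\le\iota/100,\qquad|Q_q-f_z|\le\iota/100 .
\end{equation}

\emph{The bound $p(0)\gtrsim F(g)/g$.} For a symmetric $d\times d$ matrix $A$, let $\Theta(A)=\sum_{l\le d}\arg\{z-\lambda_l(A)\}$, with arguments in $(0,\pi)$. By interlacing, $\Theta(W_{q-1})-\Theta(W_q)\in[0,\pi)$. Since $\det(z-W_{q-1})=(1-Q_q)\det(z-W_q)$, this difference equals $\arg(1-Q_q)$.

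Let $\xi(w)$ be the number of eigenvalues of $W$ above $w$ minus the number of eigenvalues of $W_{n_0}$ above $w$. Then $0\le\xi\le n_0$, and admissibility gives $\xi(w)\le16m$ for $w\ge\theta$. Therefore
\[
\sum_{q\le n_0}\arg(1-Q_q)=\int_\R\frac{\eta\,\xi(w)}{|z-w|^2}\,dw\le n_0\arctan\frac\eta{g'}+16\pi m\le0.36\,n_0 .
\]
So some $q$ has $\arg(1-Q_q)\le0.36$, and hence $\operatorname{Re}(1-Q_q)\ge2.6\operatorname{Im}(1-Q_q)$. By \eqref{e:Q}, $1-\operatorname{Re}f_z\ge2.5\iota$. By \eqref{e:iota},
\[
p(0)\ge p':=1-f(g')\ge2\iota\ge F(g)/(3g).
\]

\emph{The bound $p(0)\gtrsim p_0$.} The last display, \eqref{e:iota} and \eqref{e:Q} give $|1-Q^{(q)}|\le2p'$ for every $q\le n$. By the Sherman--Morrison formula,
\[
\|(z-W)^{-1}\epsilon_q\|^2=\frac{\|(z-W^{(q)})^{-1}\epsilon_q\|^2}{|1-Q^{(q)}|^2}=\frac{-\operatorname{Im}Q^{(q)}}{\eta\,|1-Q^{(q)}|^2}\ge\frac\iota{5\eta p'^2}.
\]
Sum over the class and apply Lemma \ref{l:barrier}:
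\[
\frac{n\iota}{5\eta p'^2}\le\tr\Big(|z-W|^{-2}\sum_{q\le n}\epsilon_q\epsilon_q^\T\Big)\lesssim(n+d)\Big(\frac\iota\eta+\frac{\sigma^2L}{\eta^2}\Big)\lesssim(n+d)\frac\iota\eta .
\]
Thus $p'^2\gtrsim n/(n+d)=p_0^2$. \qed

\subsection{Proof of Lemma \ref{l:gram}}

(a) Condition \ref{c:noise} with $T=I$ bounds the diagonal entries by $C\sigma^2(\sqrt{dL}+L)$ w.h.p. For the off-diagonal part, fix a unit vector $v\in\R^N$. The sum $\sum_{i\ne j}v_iv_j\ip{\epsilon_i}{\epsilon_j}$ is the average of $4\ip{U_E}{U_{E^c}}$ over all $E\subset\{1,\dots,N\}$, where $U_E=\sum_{i\in E}v_i\epsilon_i$. The two vectors are independent and $C\sigma$-sub-Gaussian. Hence, for $|\lambda|\le c/\sigma^2$,
\[
\mathbb E\exp(4\lambda\ip{U_E}{U_{E^c}})\le\mathbb E\exp(C\lambda^2\sigma^2\|U_E\|^2)\le\exp(C'\lambda^2\sigma^4d).
\]
The second inequality follows by writing $\exp(\|u\|^2/2)$ as the mean of $\exp\ip u\Xi$ for a standard Gaussian vector $\Xi$. By Jensen's inequality and a Chernoff bound, the sum is at most $C\sigma^2(\sqrt{dt}+t)$ in absolute value with probability $1-2\exp(-t)$. Take $t=CN$ and use a $1/4$-net of the sphere with at most $9^N$ points.

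(b) Let $P$ be the projection on the row space of $M$. The standard net argument gives $\|H\|^2\lesssim\sigma^2(N+d)$ and $\|HP\|^2\lesssim\sigma^2N$ w.h.p. For a unit vector $v\perp1$,
\[
v^\T Bv=\|M^\T v\|^2+2\ip{M^\T v}{PH^\T v}+\|H^\T v\|^2 .
\]
The middle term is at most $\frac12\|M^\T v\|^2+2\|HP\|^2$ in absolute value. The last term is within $Cb$ of $\tau$ in both cases. \qed

\subsection{Distributions that satisfy Condition \ref{c:noise}}

\begin{lemma}\label{l:ccp}
Let $\epsilon$ have mean zero and covariance $\Sigma$. The inequalities in Condition \ref{c:noise} hold in each of the following cases.

(a) Every convex $1$-Lipschitz $\phi$ satisfies $\Pr\{|\phi(\epsilon)-\mathbb E\phi(\epsilon)|>t\}\le2\exp(-t^2/\sigma_0^2)$, and $\sigma=C\sigma_0$.

(b) We have $\epsilon=Az$, where $z$ has independent coordinates with mean zero, variance one and $\psi_2$ norm at most $K_0$, and $\sigma=CK_0^2\|A\|$.
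\end{lemma}

\begin{proof}
(a) Linear functions $\phi$ give $\Sigma\preceq2\sigma_0^2I$. By treating the positive and negative parts separately, we may take $T\succeq0$. For $t\ge3$ put $\varrho=\|T\|_\Sigma+\sigma_0\sqrt t\|T\|$. Concentration of $\|T\epsilon\|$ gives $\|T\epsilon\|\le\varrho$ with probability at least $1-2\exp(-t)$. The function
\[
\phi(x)=\sup\{2y^\T Tx-y^\T Ty:\|Ty\|\le\varrho\}
\]
is convex and $2\varrho$-Lipschitz, and it equals $x^\T Tx$ when $\|Tx\|\le\varrho$. So with probability at least $1-4\exp(-t)>1/2$, the variable $\epsilon^\T T\epsilon$ lies in a fixed interval of length $4\varrho\sigma_0\sqrt t$. This interval must contain the median. Integrating the tail shows that the mean is within $C(\sigma_0\|T\|_\Sigma+\sigma_0^2\|T\|)$ of the median. Enlarging the constant gives the stated form for all $t>0$.

(b) The Hanson--Wright inequality \citep{RV} states that $|z^\T T'z-\tr T'|\le CK_0^2(\sqrt t\|T'\|_F+t\|T'\|)$ with probability at least $1-2\exp(-t)$. Take $T'=A^\T TA$, and note that $\|T'\|_F^2=\tr(\Sigma T\Sigma T)\le\|\Sigma\|\tr(\Sigma T^2)$.
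\end{proof}

\end{document}
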